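# Uniform Semiclassical Expansion of Finite-N Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the loop expansion of the finite-$N$ collective field theory of the one-matrix model is finite at every order, and that it is asymptotic uniformly in the temperature. For a regular one-cut potential, take the free energy relative to the gaussian one and divide by $\beta N^2$. Its $K$-loop truncation has error $O(N^{-K-1})$, with a single constant for all $\beta\ge{\rm const}/N$. This joins the expansions known at fixed $\beta$, at intermediate temperature and at fixed $\beta N$, and covers the ranges they leave open. At fixed $\beta N$ the potential need only be continuous and confining. For hermitean matrices, the genus-$g$ free energy is determined by the terms with at most $g$ loops. The quartic potential is worked out through the torus term.

## 1. Introduction

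The large-$N$ limit of matrix integrals was first computed from a saddle point for the eigenvalue density [1]. Its corrections came from other methods, namely orthogonal polynomials [2] and loop equations [3,4]. We return to the saddle point, for the ensemble

$$Z_N(t,V)=\int_{\mathbb R^N}\prod_{i<j}|x_i-x_j|^{2t/N}\prod_i e^{-tV(x_i)}dx_i ,\qquad F_N=-\ln Z_N . \tag{1.1}$$

The Dyson index is $\beta=2t/N$, and $t=N$ is the hermitean model.

Lechtenfeld [5] rewrote the hermitean model as a collective field theory whose classical action includes the entropy of the eigenvalues. In our notation his loop expansion reads $F_N\sim\sum_kN^{1-k}F^{(k)}(t)$, evaluated at $t=N$. On expanding the individual loops in $1/N$ he met ultraviolet and infrared divergences, and recovered only the planar term. The density field has since been described as unusable at higher orders [6].

Rigorous all-order expansions are known in three separate regimes.

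- Borot and Guionnet [7] treat fixed $\beta$ and analytic one-cut potentials.
- Dworaczek Guera [8] treats fixed $t$, for $V$ equal to $x^2/2$ plus a bounded smooth function. He points out the difficulty of expanding around an $N$-dependent saddle.
- Dworaczek Guera, Lambert and Peilen [9] treat analytic one-cut potentials with $\beta\le1$ and $t$ larger than every power of $\ln N$. Their series is in $1/N$ and $1/t$, and its error contains a power of $1/t$.

At fixed $t$, Delgadino, Gvalani and Rosenzweig [10] identified the one-loop determinant with an error $N^{-c}$, and expect the true error to be $1/N$; see also [11]. For smooth mean-field functionals, higher-order expansions are given in [12].

Our main result is the following. Let $V$ be a regular one-cut potential, scaled to have limiting support $[-2,2]$, and let $V_0=x^2/2$. Then

$$\sup_{t\ge t_0}\left|\frac{F_N(t,V)-F_N(t,V_0)}{Nt}-\sum_{k=0}^K\frac{f_k(t)}{N^k}\right|\le\frac{C}{N^{K+1}},\qquad f_k=\frac{F^{(k)}(t,V)-F^{(k)}(t,V_0)}{t}, \tag{1.2}$$

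for all $K$ and $t_0>0$, with bounded coefficients $f_k$. The error does not deteriorate when $t$ grows slowly or when $\beta\to\infty$. To our knowledge, no all-order expansion for general potentials was available for $t$ bounded by a power of $\ln N$. At $t=N$, eq. (1.2) solves the problem left open in [5].

Section 2 collects bounds on the classical density. Section 3 constructs the loop expansion for an arbitrary continuous confining potential, with errors that grow only polynomially in $t$; this is the main new estimate. Section 4 uses it to match the loop expansion to the low-temperature one, which proves (1.2). Section 5 treats the quartic potential, and section 6 concludes. Three appendices contain auxiliary material.

## 2. The Classical Density at Any Temperature

We assume throughout:

**(H1)** $V$ is continuous and $V(x)/\ln|x|\to\infty$ as $|x|\to\infty$.

Fix $t_0>0$. All statements concern $t\ge t_0$ and $N$ above a threshold. The threshold and the positive constants $C,c,d$ may depend on $V$, $t_0$ and the order of expansion, but never on $N$ or $t$.

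Put $w(x)=-\ln|x|$ and $\ell(x)=\ln(2+|x|)$. For a probability density $\rho$ write $\rho(\psi)=\int\psi\rho$, $U=w*\rho$ and $I=\rho(U)$. The classical action is $NtS_t$, where

$$S_t[\rho]=\rho(V)+I+\frac1t\int\rho\ln\rho . \tag{2.1}$$

Under (H1) it has a unique minimizer $\rho_t$, which is positive and satisfies [13]

$$V+2U+t^{-1}\ln\rho_t=c_t \tag{2.2}$$

for a constant $c_t$. For $t=N$ this is the saddle of [5]. It is now called the thermal equilibrium measure [14]. We set $F^{(0)}=tS_t[\rho_t]$.

Crude information on $\rho_t$ will suffice. The uniform density on $[0,1]$ shows that $S_t[\rho_t]\le C$. Since $\ln|x-y|\le\ell(x)+\ell(y)$, we have $I\ge-2\rho(\ell)$. Positivity of the entropy relative to $(2+|x|)^{-2}$ gives $\int\rho\ln\rho\ge-2\rho(\ell)$. By (H1), then, $\rho_t(\ell)\le C$. The three terms of (2.1) are therefore separately bounded, and so is $c_t=S_t+I$. Inserting $-U\le\ell+C$ in (2.2) gives

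$$\rho_t(x)\le e^{Ct}(2+|x|)^{-3}. \tag{2.3}$$

Let $\mathbb E_0$ and $\|\cdot\|_q$ refer to independent variables $x_i$ of density $\rho_t$. By (2.3), $\mathbb E_0e^{|w(x_1-x_2)|/2}\le e^{Ct}$. Markov's inequality then yields

$$\|w(x_1-x_2)\|_q\le C(t+q)\le C'tq\qquad(q\ge2). \tag{2.4}$$

Next we split off the classical action, as in [14]. Let $L=N^{-1}\sum_i\delta_{x_i}$. For any bounded density $\rho$ with $\rho(\ell)<\infty$, define

$$X=2NL(U)-NI-\frac1N\sum_{i\ne j}w(x_i-x_j). \tag{2.5}$$

The integrand of (1.1) equals

$$\exp\big\{tX+tNI-tNL(V+2U)\big\}. \tag{2.6}$$

For $\rho=\rho_t$, eq. (2.2) turns this into

$$F_N=NF^{(0)}-\ln\mathbb E_0e^{tX}. \tag{2.7}$$

To bound $X$, use $w_\eta(x)=-\frac12\ln(x^2+\eta^2)$. It satisfies $w_\eta\le w$ and $\int(w-w_\eta)=\pi\eta$. For a signed measure $\nu$ of zero mass and finite logarithmic moment,

$$D_\eta(\nu):=\iint w_\eta(x-y)\,d\nu\,d\nu=\int_0^\infty e^{-\eta k}|\hat\nu(k)|^2\frac{dk}k\ge0 . \tag{2.8}$$

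Replacing $w$ by $w_\eta$ in the three terms of (2.5) gives

$$X\le-ND_\eta(L-\rho)+\ln(1/\eta)+2\pi N\eta\sup\rho . \tag{2.9}$$

For $\rho=\rho_t$ we choose $\eta=e^{-Ct}/N$ and obtain

$$X\le C(t+\ln N). \tag{2.10}$$

## 3. Fluctuations to All Loops

In this section $\rho=\rho_t$. Call a function $H(x_1,\dots,x_n)$ *centered* if its integral against $\rho$ vanishes in each variable. Call it *tame* if it does not depend on $N$ and $\|H\|_q\le C(tq)^d$ for all $q\ge2$. Products and partial integrals of tame functions are tame.

By (2.4), the centered functions

$$\bar U=U-I,\qquad G(x,y)=w(x-y)-U(x)-U(y)+I$$

are tame. In terms of them,

$$X=I+\frac2N\sum_i\bar U(x_i)-\frac1N\sum_{i\ne j}G(x_i,x_j). \tag{3.1}$$

The kernel $G$ defines a Hilbert–Schmidt operator on $L^2(\rho)$, which is nonnegative by (2.8) with $\eta\to0$. For $0\le\tau\le t$, the operator $R=(1+2\tau G)^{-1}$ is thus a contraction on $L^2(\rho)$. From $R=1-2\tau GR$ and Cauchy–Schwarz,

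$$\|R\psi\|_q\le\big(1+2t\|G\|_q\big)\|\psi\|_q\qquad(q\ge2), \tag{3.2}$$

where $\|G\|_q$ is the norm of the kernel. Hence $R$, applied to one variable, preserves centered tame functions.

We now switch the interaction on gradually, keeping $\rho$ fixed. Let $\mathcal K(\tau)=\mathbb E_0e^{\tau X}$ and $d\mathbb P_\tau=e^{\tau X}d\mathbb P_0/\mathcal K(\tau)$. For centered $H$ write $M_n(H)=\mathbb E_\tau H(x_1,\dots,x_n)$; for $n=0$ this is just a number. Then

$$\partial_\tau\ln\mathcal K=I+2M_1(\bar U)-(N-1)M_2(G). \tag{3.3}$$

All estimates below are uniform in $\tau\in[0,t]$.

**An a priori bound.** Let $X'$ be the average of $X$ over $x_1$ against $\rho$. Then

$$\tau X=\tau X'-Y,\qquad Y=\frac{2\tau}N\Big(\sum_{j\ge2}G(x_1,x_j)-\bar U(x_1)\Big). \tag{3.4}$$

Jensen's inequality gives $\mathcal K\ge\mathbb E_0e^{\tau X'}\ge e^{\tau I}$. Both $\mathbb P_\tau$ and $e^Y\mathbb P_\tau$ therefore have mass at most one. By (2.10), their densities relative to $\mathbb P_0$ are at most $e^{Cp}$, where

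$$p=2+t^2\ln N .$$

Hölder's inequality with this large exponent removes the exponential. For every random variable $A$,

$$\mathbb E_\tau\big[|A|(1+e^Y)\big]\le2\big(e^{Cp}\,\mathbb E_0|A|^p\big)^{1/p}\le C'\|A\|_p . \tag{3.5}$$

For martingale differences $d_i$ and $q\ge2$, Burkholder's inequality [15] implies $\|\sum d_i\|_q\le q(\sum\|d_i\|_q^2)^{1/2}$. Apply it to the largest index in the following sum, condition on that variable, and repeat. For centered $H$ this gives

$$\Big\|\sum_{i_1<\dots<i_n}H(x_{i_1},\dots,x_{i_n})\Big\|_q\le(q\sqrt N)^n\|H\|_q . \tag{3.6}$$

Each of the $\binom Nn$ summands has $\mathbb P_\tau$-expectation $M_n(H)$. So, for centered tame $H$,

$$|M_n(H)|\le Cp^dN^{-n/2},\qquad \|Y\|_q\le C(tq)^dN^{-1/2}. \tag{3.7}$$

The second bound is the case $n=1$ of (3.6), taken at fixed $x_1$.

**The recursion.** We combine the removal of one particle with Hoeffding's decomposition [16]. A related hierarchy for singular particle dynamics appears in [17].

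Let $H$ be centered and tame, with $n\ge1$. Since $X'$ does not depend on $x_1$, we have $\mathbb E_\tau[He^Y]=0$. The Taylor remainder of $e^Y$ at order $2m$ is at most $|Y|^{2m}(1+e^Y)$. By (3.5) and (3.7),

$$\sum_{r<2m}\frac1{r!}\,\mathbb E_\tau[HY^r]=O(p^dN^{-m}). \tag{3.8}$$

Multiply out $Y^r$, and call a particle label *new* if it exceeds $n$. In a given product, suppose that

- $r_1$ factors carry a new label that occurs once,
- $r_2$ factors carry a repeated new label,
- $r_3$ factors carry an old label or equal $-\bar U(x_1)$.

There are $s\le r_1+r_2/2$ distinct new labels. By exchangeability, the same expectation occurs $(N-n)\cdots(N-n-s+1)$ times. Together with the prefactor $N^{-r}$, this gives powers $N^{-j}$ with $j\ge r-s$.

In each variable of the product, insert $1=\Pi_i+(1-\Pi_i)$, where $\Pi_i$ integrates $x_i$ against $\rho$. The product is already centered in each new variable that occurs once. It is also centered in each of $x_2,\dots,x_n$ that no factor uses. We thus obtain finitely many terms $N^{-j}M_{n'}(H')$, with $H'$ centered and tame, and

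$$j\ge\tfrac12r_2+r_3,\qquad n'\ge n-1+r_1-r_3 . \tag{3.9}$$

Define the *degree* of such a term as $3j+n'$. By (3.9) it is at least $n-1+r_1+\frac32r_2+2r_3$. Only two terms can have degree below $n+1$. One is $M_n(H)$, from $r=0$. The other has $r=r_1=1$, $j=0$ and $x_1$ integrated out. It equals $2\tau M_n(GH)$, with $G$ acting on the first variable.

Their sum is $M_n((1+2\tau G)H)$. Replacing $H$ by $RH$, we arrive at

$$M_n(H)=\big(\text{finitely many terms of degree}\ge n+1\big)+O(p^dN^{-m}). \tag{3.10}$$

Iterate until every term has either $n'=0$ or degree at least $3m$. Terms of the second kind are $O(p^dN^{-m})$ by (3.7). Hence

$$M_n(H)=\sum_{j=1}^{m-1}a_j(\tau)N^{-j}+O(p^dN^{-m}),\qquad|a_j(\tau)|\le Ct^d . \tag{3.11}$$

The $a_j$ are continuous in $\tau$. They do not depend on $m$, because asymptotic expansions at fixed $t,\tau$ are unique.

The $1/N$ term of $M_2(G)$ has degree three, so it arises in the first step. By (3.9) it has $r=r_3=1$, and the factor must be $G(x_1,x_2)$. Its coefficient is $-2\tau\operatorname{tr}(G^2R)$.

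Now insert (3.11) with $m=K+2$ in (3.3) and integrate over $\tau$. The spare power of $1/N$ absorbs the logarithms in $p$. With (2.7), this proves:

**Theorem 1.** *Assume (H1). There are functions $F^{(k)}(t)$ such that, for every $K$, there exist $C,d,N_0$ with*

$$\Big|F_N-\sum_{k=0}^KN^{1-k}F^{(k)}(t)\Big|\le\frac{Ct^d}{N^K},\qquad|F^{(K)}(t)|\le Ct^d \tag{3.12}$$

*for all $t\ge t_0$ and $N\ge N_0$. The one-loop term is*

$$F^{(1)}=\tfrac12\operatorname{tr}\big[\ln(1+2tG)-2tG\big]-tI . \tag{3.13}$$

Formula (3.13) agrees with [10]. The case $K=1$ confirms, for our backgrounds, the rate expected there.

**Feynman graphs.** It remains to identify the higher $F^{(k)}$ with the graphs of [5]. Average $G$ and $\bar U$ over the cells of a finite partition of the line. This preserves centering, positivity and the $L^q$ bounds. It replaces $X$ by a conditional expectation, so it also preserves (2.10). The expansion of $\ln\mathcal K$ therefore holds for the averaged kernels too.

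Along a refining sequence of partitions that generates the Borel sets, the kernels converge in every $L^q$, $q<\infty$. So do the coefficients, since products, integrals and $R$ are continuous in these norms.

For a fixed partition, let $\phi$ be the finite-dimensional gaussian field with covariance $2tG$. Then $\rho(\phi)=0$ and

$$\mathcal K(t)=e^{tI}\,\mathbb E_\phi\Big[\rho\big(e^{i\phi/\sqrt N+b/N}\big)^N\Big],\qquad b(x)=tG(x,x)+2t\bar U(x). \tag{3.14}$$

This is a regulated form of the theory in [5], with $\phi$ proportional to the shifted conjugate field used there. The integrand is bounded by $e^{\sup b}$. The event $\sup|\phi|>\ln N$ has probability smaller than any power of $1/N$. We may therefore Taylor expand in $N^{-1/2}$ under the expectation.

The leading factor $e^{-\rho(\phi^2)/2}$ changes the covariance to the full propagator $\Delta$. Wick ordering with respect to $\Delta$ replaces $b$ by $b-\frac12\Delta(x,x)=:u$. With $R$ taken at $\tau=t$,

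$$\Delta=2tG-4t^2GRG,\qquad u(x)=2t\bar U(x)+2t^2(GRG)(x,x). \tag{3.15}$$

The singular quantity $G(x,x)$ has cancelled. Both $\Delta$ and $u$ converge in every $L^q$ as the partition is refined. For $k\ge2$, it follows that $F^{(k)}$ is the sum of the $k$-loop graphs with lines $\Delta$, insertions $u$ and no self-contractions, and each graph converges absolutely.

For example, the logarithm of the integrand in (3.14) is

$$z_2+N^{-1/2}z_3+N^{-1}\big(z_4-\tfrac12z_2^2\big)+\dots$$

Here $z_2=\rho(u-\frac12{:}\phi^2{:})$ and $z_3=i\rho(u\phi-\frac16{:}\phi^3{:})$, while $z_4$ has mean $\frac12\rho(u^2)$. The mean of $z_4-\frac12z_2^2+\frac12z_3^2$ is $-F^{(2)}$. With $\bar u=u-\rho(u)$, this gives

$$F^{(2)}=\iint\Big(\frac{\Delta(x,y)^3}{12}+\frac{\Delta(x,y)^2}4\Big)\rho(x)\rho(y)\,dx\,dy-\frac12\rho(\bar u\,R\bar u). \tag{3.16}$$

The formal limits $\Delta\to\delta(x-y)/\rho(x)-1$ and $R\bar u\to0$ turn (3.16) into $\frac1{12}\delta(0)^2\int\rho^{-1}-\frac1{12}$. This is exactly the divergent two-loop expression of [5]. The divergence thus comes from sending $t\to\infty$ inside the integrals.

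## 4. Uniform $1/N$ Expansion

Theorem 1 alone says nothing useful at $t=N$. We now remove the factor $t^d$.

Let $\sigma$ and $\omega$ be the semicircle and arcsine laws on $[-2,2]$. Write

$$\psi[x,y]=\frac{\psi(x)-\psi(y)}{x-y},\qquad T\psi(x)=\int\psi[x,y]\,\omega(dy).$$

After an affine change of variable, the usual regular one-cut condition reads:

**(H2)** $V$ is $C^\infty$ near $[-2,2]$, with $\omega(V')=0$, $\omega(xV')=2$, and $h:=TV'>0$ on $[-2,2]$. For $\rho_\infty=h\sigma$, the function $W=V+2w*\rho_\infty-c_\infty$ is positive outside $[-2,2]$.

Appendix A shows that $\rho_\infty$ is a probability density, and that $W$ vanishes on $[-2,2]$ for the right constant $c_\infty$.

Along $V_s=(1-s)V_0+sV$, the quantities $h$, $\rho_\infty$ and $W$ are affine in $s$. Hence (H1) and (H2) hold uniformly for $s\in[0,1]$, as do the estimates below. We suppress the index $s$.

Choose compact intervals $[-2,2]\subset J\subset\tilde J\subset(-3,3)$, each in the interior of the next, with $V$ smooth and $h>0$ on $\tilde J$. On $C^\infty(\tilde J)$, the operator

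$$\Xi\varphi=V'\varphi-2\int\varphi[\cdot,y]\,\rho_\infty(y)\,dy\qquad\text{satisfies}\qquad\Xi(T\psi/h)=\psi-\omega(\psi), \tag{4.1}$$

again by appendix A.

**Low temperature.** This step follows the loop-equation method of [18,7,9]. We give the proof because we need uniformity up to $\beta=\infty$.

Fix $0<\epsilon\le1$, on which constants may now depend. Suppose $t\ge N^\epsilon$, and set

$$\alpha=N^{-\epsilon/3},\qquad\nu=L-\rho_\infty,\qquad\xi_1=\frac1t-\frac1N,\qquad\xi_2=\frac1{Nt}.$$

Let $\Omega$ be the event that all $x_i$ lie in $J$. For $\Psi\in C^\infty(\tilde J^n)$, put $\langle\Psi\rangle_n=\mathbb E[1_\Omega\int\Psi\,d\nu^{\otimes n}]$ in the ensemble (1.1). Appendix C proves, uniformly in $t\ge N^\epsilon$,

$$\mathbb P(\Omega^c)=O(N^{-\infty}),\qquad|\langle\Psi\rangle_n|\le C\alpha^n\|\Psi\|_{C^n}. \tag{4.2}$$

For smooth $\varphi$ supported in $\tilde J$, apply $(Nt)^{-1}\sum_i\partial_i\big(\varphi(x_i)\,\cdot\big)$ to the integrand of (1.1). This multiplies it by

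$$\iint\varphi[x,y]\,dL\,dL-L(V'\varphi)+\xi_1L(\varphi')=\iint\varphi[x,y]\,d\nu\,d\nu-\nu(\Xi\varphi)+\xi_1L(\varphi'),$$

where we used $W'=0$ on $[-2,2]$. Total derivatives integrate to zero, since $|x|^\beta$ is locally absolutely continuous for $\beta>0$.

Given $\Psi$, let $\Phi=h^{-1}T\Psi$ in the first variable. Multiply $\Phi$ in each variable by a cutoff supported in $\tilde J$ and equal to one on $J$. Use its first variable as the argument of $\varphi$, and integrate the others against $\nu$. The derivatives $\partial_i$ then act on these factors of $\nu$ as well. All terms are bounded, so restricting to $\Omega$ costs $O(N^{-\infty})$. We obtain

$$\begin{aligned}\langle\Psi\rangle_n={}&\langle D\Phi\rangle_{n+1}+\xi_1\big(\langle\partial_1\Phi\rangle_n+\langle\Pi\partial_1\Phi\rangle_{n-1}\big)\\&+\xi_2\sum_{j=2}^n\big(\langle\Phi_j\rangle_{n-1}+\langle\Pi\Phi_j\rangle_{n-2}\big)+O(N^{-\infty}).\end{aligned}\tag{4.3}$$

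Here $D$ takes the divided difference in the first variable, $\Pi$ integrates that variable against $\rho_\infty$, and $\Phi_j=\partial_j\Phi|_{x_j=x_1}$.

Give the term $\xi_1^i\xi_2^j\langle\cdot\rangle_n$ the degree $n+3i+3j$. Since $|\xi_1|,\xi_2\le\alpha^3$, it is bounded by a constant times $\alpha$ to that power. Each use of (4.3) raises the degree. Iterating until every term has $n=0$ or degree above $3M$, we express $\langle\psi\rangle_1$ as a polynomial in $\xi_1,\xi_2$, up to $O(N^{-\epsilon M})$. Its coefficients depend neither on $\epsilon$ nor on $M$.

By (4.2), restricting (1.1) to $J^N$ changes $F_N$ by $O(N^{-\infty})$. The $s$-derivative of the restricted free energy is $Nt\,\mathbb E[L(V_1-V_0)\mid\Omega]$. Integration over $s$ now gives, for $t\ge N^\epsilon$,

$$\mathcal F_N(t):=\frac{F_N(t,V)-F_N(t,V_0)}{Nt}=\sum_{k+l\le M}\frac{f_{kl}}{N^kt^l}+O(N^{-\epsilon M}). \tag{4.4}$$

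The numbers $f_{kl}$ arise by multiplying out a formal series $\sum c_{ij}\xi_1^i\xi_2^j$. Both $\xi_1$ and $\xi_2$ are invariant under $(N,t)\to(-t,-N)$, which is the familiar duality $\beta\to4/\beta$. Thus

$$f_{kl}=(-1)^{k+l}f_{lk}. \tag{4.5}$$

**Matching.** With $f_k$ as in (1.2), Theorem 1 gives, for all $t\ge t_0$,

$$\mathcal F_N(t)=\sum_{k\le K}f_k(t)N^{-k}+O(t^dN^{-K-1}). \tag{4.6}$$

We may take $d$ to be a positive integer. Because the loss in $t$ is polynomial, (4.4) and (4.6) are both accurate when $N$ is a high power of $t$. Since $f_k$ does not depend on $N$, we are free to choose such $N$.

Fix $m\ge1$. Put $n=\lceil t^{d+m}\rceil$, and take $N=jn$ for $j=1,\dots,K+1$. For large $t$, eq. (4.4) applies with $\epsilon=1/(d+m+1)$ and $M=(K+1)/\epsilon$. Let $\delta_k=f_k(t)-\sum_{l\le M-k}f_{kl}t^{-l}$. Subtracting the two expansions gives

$$\sum_{k=0}^Kj^{-k}\,\big(n^{-k}\delta_k\big)=O(t^dn^{-K-1}),\qquad j=1,\dots,K+1 .$$

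The matrix $(j^{-k})$ is a fixed invertible Vandermonde matrix. Hence $\delta_k=O(t^d/n)=O(t^{-m})$, so

$$f_k(t)=\sum_{l<m}f_{kl}\,t^{-l}+O(t^{-m})\qquad\text{for all }k,m. \tag{4.7}$$

Together with (3.12), this shows that every $f_k$ is bounded on $[t_0,\infty)$.

Finally, let $d$ be the exponent in (4.6) at order $K+1$. There are two cases.

- If $t^d\le N$, the error of the $K$-loop sum is $f_{K+1}N^{-K-1}+O(t^dN^{-K-2})=O(N^{-K-1})$.
- If $t^d>N$, use (4.4) with $\epsilon=1/d$ and $M=d(K+1)$. Its terms with $k>K$ are $O(N^{-K-1})$. For $k\le K$, eq. (4.7) replaces the sum over $l$ by $f_k(t)$, at a cost $O(N^{-k}t^{k-M})=O(N^{-K-1})$.

We have proved our main result.

**Theorem 2.** *Assume (H1) and (H2). For every $K\ge0$ and $t_0>0$ there exist $C,N_0$ such that (1.2) holds for all $N\ge N_0$. The loop coefficients $f_k$ are bounded on $[t_0,\infty)$ and have the asymptotic expansions (4.7), which obey (4.5).*

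The matching argument applies equally to $\mathbb EL(\psi)$, for bounded continuous $\psi$ that is smooth near $[-2,2]$. Its two inputs are then (3.11) at $\tau=t$ and (4.3). In particular,

$$\sup_{t\ge t_0}|\mathbb EL(\psi)-\rho_t(\psi)|\le C/N ,$$

and $\rho_t(\psi)$ has a complete asymptotic expansion in $1/t$.

For hermitean matrices we set $t=N$. Theorem 2 becomes

$$F_N(N,V)-F_N(N,V_0)=\sum_{k=0}^KN^{2-k}f_k(N)+O(N^{1-K}). \tag{4.8}$$

Inserting (4.7), the odd powers of $N$ cancel by (4.5). What remains is the topological series $\sum_gN^{2-2g}E_g$, with

$$E_g=f_{gg}+2\sum_{k<g}f_{k,\,2g-k}. \tag{4.9}$$

Thus genus $g$ requires no more than $g$ loops.

## 5. The Quartic Example

The test case of [5] is $V=\frac12x^2+g_4x^4$ with $g_4>0$. Define $a>0$ by $12g_4a^4+a^2=1$. The rescaling $x\to ax$ contributes $-(1+\xi_1)\ln a$ to $\mathcal F_N$, and leaves the potential $V_0+\kappa\psi$, where

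$$\psi=\tfrac14(x^4-6x^2),\qquad\kappa=\tfrac13(1-a^2),\qquad h=1+\kappa(x^2-1).$$

By (A.2), condition (H2) holds for $0\le\kappa<1$. We compute the $f_{kl}$ from (4.3). Theorem 2 then identifies them as large-$t$ coefficients of the classical action and of the determinant.

At leading order, $\partial_\kappa c_{00}=\rho_\infty(\psi)=-1-\frac34\kappa$, so $f_{00}=-\kappa-\frac38\kappa^2$.

At the next order, $f_{10}=-f_{01}$. The classical action of [5] contained an unwanted coupling-dependent term of order $N$. We see that the determinant cancels it.

At second order, define

$$\mu(\psi_1)=\rho_\infty\big((T\psi_1/h)'\big),\qquad B(\psi_1\otimes\psi_2)=\sigma(\psi_2'\,T\psi_1).$$

With $\varphi=T\psi/h$, the cases $n=1,2$ of (4.3) give

$$\partial_\kappa c_{20}=(\mu\otimes\mu)(D\varphi)+\mu(\varphi'),\qquad\partial_\kappa c_{01}=B(D\varphi). \tag{5.1}$$

Let $\pm y$ be the zeros of $h$, and let $\chi_y(x)=1/(y-x)$. Then

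$$\varphi=\frac{x(x^2-4)}{4h}=\frac x{4\kappa}+\frac{1+3\kappa}{8\kappa^2}(\chi_y+\chi_{-y}).$$

The linear term drops out of (5.1). Also $D\chi_y=\chi_y\otimes\chi_y$ and $\chi_y'=-\partial_y\chi_y$. With $P(y)=\mu(\chi_y)$, parity gives

$$\partial_\kappa c_{20}=\frac{1+3\kappa}{4\kappa^2}\big(P^2-P'\big)(y),\qquad\partial_\kappa c_{01}=\frac{1+3\kappa}{4\kappa^2}B(\chi_y\otimes\chi_y). \tag{5.2}$$

Parametrize $\kappa=r/(1-r+r^2)$ with $0\le r<1$, and $y=z+1/z$ with $|z|<1$. In the Chebyshev basis $C_n$ of appendix A,

$$\ln h={\rm const}-\sum_{j\ge1}\frac{(-r)^j}jC_{2j},\qquad\chi_y=\frac z{1-z^2}\Big(1+\sum_{n\ge1}z^nC_n\Big).$$

One has $B(C_n\otimes C_m)=n\delta_{nm}$. Moreover, $\mu(C_n)=\sigma((TC_n)')-B(C_n\otimes\ln h)$ equals $1+2(-r)^j$ for $n=2j\ge2$, and vanishes for odd $n$. Therefore

$$B(\chi_y\otimes\chi_y)=\frac1{(y^2-4)^2},\qquad P=\frac z{1-z^2}\Big(\frac{z^2}{1-z^2}-\frac{2rz^2}{1+rz^2}\Big).$$

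At the zeros of $h$ we have $z^2=-r$ and $y^2-4=-(1+3\kappa)/\kappa$. Equation (5.2) becomes

$$\frac{dc_{01}}{d\kappa}=\frac1{4(1+3\kappa)},\qquad\frac{dc_{20}}{dr}=\frac{3-14r+15r^2-12r^3}{4(1-r^2)(1-r+r^2)} .$$

We integrate from zero and use $1+3\kappa=2-a^2$. Since $f_{02}=c_{20}$ and $f_{11}=c_{01}-2c_{20}$,

$$\begin{aligned}f_{02}=f_{20}&=\ln\big[(1+r)^2(1-r)\big]-\tfrac1{12}\ln(2-a^2),\\ f_{11}&=-2\ln\big[(1+r)^2(1-r)\big]+\tfrac14\ln(2-a^2).\end{aligned}\tag{5.3}$$

At $t=N$, these are the contributions of order $N^0$ from the classical action ($f_{02}$), the determinant ($f_{11}$) and the two-loop graphs ($f_{20}$). All three are finite. Adding them, we find

$$F_N(N,V)-F_N(N,V_0)=N^2\Big[\frac{(a^2-1)(9-a^2)}{24}-\frac12\ln a^2\Big]+\frac1{12}\ln(2-a^2)+O(N^{-2}),$$

in agreement with orthogonal polynomials [2].

## 6. Conclusions

The collective field theory around the entropy-corrected saddle is finite at every loop order. For any continuous confining potential, it gives the complete $1/N$ expansion at fixed $\beta N$, with errors polynomial in $\beta N$. For regular one-cut potentials, the same series holds uniformly for all $\beta\ge2t_0/N$, once the gaussian free energy is subtracted. Appendix B shows why this subtraction is needed. At $\beta=2$ the series reproduces the whole genus expansion.

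The expansions are asymptotic, and we have not estimated the growth of the constants with the order. Theorem 1 includes multi-cut and critical potentials, but Theorem 2 does not. With several cuts, oscillating terms appear at fixed $\beta$, so a uniform formula would have to include them.

## Appendix A

We recall the solution of the airfoil equation [19]. For $x=2\cos\vartheta$, let $C_n=2\cos n\vartheta$ and $Q_n=\sin((n+1)\vartheta)/\sin\vartheta$. The $Q_n$ with $n\ge0$ are orthonormal for $\sigma$, and for $n\ge1$

$$TC_n=Q_{n-1},\quad C_n'=nQ_{n-1},\quad\int Q_n[x,y]\,\sigma(dy)=Q_{n-1},\quad xQ_{n-1}-2Q_{n-2}=C_n .$$

These relations give

$$xT\psi-2\int(T\psi)[x,y]\,\sigma(dy)=\psi-\omega(\psi),\qquad\sigma(T\psi)=\tfrac12\omega(x\psi) \tag{A.1}$$

for polynomials. Approximation in $C^2$ extends them to smooth $\psi$ on $\tilde J$.

Taking $\psi=V'$ yields $\sigma(h)=1$ and $V'=xh-2\int h[x,y]\,\sigma(dy)$. The product rule for divided differences then gives

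$$\Xi\varphi=xh\varphi-2\int(h\varphi)[x,y]\,\sigma(dy).$$

With (A.1), this proves (4.1).

The principal value of $2\int\sigma(dy)/(x-y)$ is $x-\operatorname{sgn}(x)\sqrt{(x^2-4)_+}$. Hence, on any interval containing $[-2,2]$ where $V$ is smooth,

$$W'(x)=h(x)\operatorname{sgn}(x)\sqrt{(x^2-4)_+}. \tag{A.2}$$

So $W$ is constant on $[-2,2]$. It also follows that $w*\rho_\infty$ is Lipschitz near its support, and hence on the whole line.

## Appendix B

For the gaussian potential, Mehta's integral [20] gives

$$F_N(t,V_0)=\frac{Nt+N-t}2\ln t-\frac N2\ln2\pi-\sum_{j=1}^N\ln\Gamma\Big(1+\frac{jt}N\Big)+N\ln\Gamma\Big(1+\frac tN\Big).$$

Euler–Maclaurin summation at fixed $t$ yields the loop coefficients. With $\gamma$ denoting Euler's constant,

$$F^{(1)}(t,V_0)=-\tfrac t2\ln t-\tfrac12\ln\Gamma(1+t)-\gamma t .$$

For $k\ge2$ and large $t$,

$$F^{(k)}(t,V_0)=\frac{(-1)^k\zeta(k)}k\,t^k+O(t^{k-1}\ln t).$$

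At $t=N$, every loop order therefore contributes a term proportional to $N$. By Theorem 2, for $k\ge2$ these terms are the same for all regular one-cut potentials, and they cancel in (1.2).

## Appendix C

We prove (4.2) by standard energy estimates. Here $\rho=\rho_\infty$ and $t\ge N^\epsilon$.

By (2.6), the law of the eigenvalues is proportional to $e^{tX-tNL(W)}$. Jensen's inequality with respect to $\rho^{\otimes N}$ bounds the integral of this function from below by $e^{tI-N\int\rho\ln\rho}\ge e^{-C(t+N)}$. Use (2.9) with $\eta=1/N$, together with $\int e^{-tW/2}\le C$. This gives

$$\mathbb E\exp\big\{tN\big(D_\eta(\nu)+\tfrac12L(W)\big)\big\}\le e^{C(t\ln N+N)} .$$

There is thus an event $\Omega'$, of probability at least $1-e^{-N}$, on which

$$D_\eta(\nu)+L(W)\le C\Big(\frac{\ln N}N+\frac1t\Big)\le C\alpha^2 .$$

Let $\psi$ satisfy $|\psi'|\le1$ and $|\psi|\le\ell$. With a smooth cutoff, split it as $\psi_1+\psi_2$, where $\psi_1$ is supported in $[-4,4]$ and $\psi_2$ vanishes on $[-3,3]$. Then $|\psi_2|\le CW$, so $|\nu(\psi_2)|\le CL(W)$.

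In the Fourier integral for $\nu(\psi_1)$, insert $1=e^{-\eta|k|/2}+(1-e^{-\eta|k|/2})$. Cauchy–Schwarz and $|\hat\nu|\le2$ bound the two parts by $CD_\eta(\nu)^{1/2}$ and $C\eta^{1/2}$. So on $\Omega'$, for all such $\psi$ simultaneously,

$$|\nu(\psi)|\le C\alpha . \tag{C.1}$$

Next we exclude outliers. Given the other eigenvalues, $x_1$ has density proportional to $e^{-tA}$, where

$$A(x)=V(x)+\frac2N\sum_{j\ge2}w(x-x_j).$$

By Jensen's inequality, this density is at most $Ce^{-t(A(x)-\rho(A))}$. On $\Omega'$, applying (C.1) to a multiple of $U$ gives

$$\rho(A)=\rho(V)+2L(U)-\tfrac2NU(x_1)\le c_\infty+C\alpha+\tfrac2N\ell(x_1).$$

For fixed $\delta>0$, eq. (C.1) also applies to a multiple of $y\mapsto w_\delta(x-y)-w_\delta(x)$, uniformly in $x$. Since $w\ge w_\delta$, we obtain on $\Omega'$

$$A(x_1)\ge V(x_1)+2U(x_1)-C\delta-C_\delta\alpha .$$

Outside $J$ we have $W\ge c\ell$. Choose $\delta$ small, and then $N$ large. It follows that $A(x_1)-\rho(A)\ge W(x_1)/2$ on $\Omega'\cap\{x_1\notin J\}$. Consequently

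$$\mathbb P(\Omega^c)\le e^{-N}+CN\int_{J^c}e^{-tW/2}\le e^{-N}+CNe^{-ct}=O(N^{-\infty}).$$

On $\Omega\cap\Omega'$, eq. (C.1) implies $\int_J|\nu((-\infty,x])|\,dx\le C\alpha$. One integration by parts in each variable then bounds $|\int\Psi\,d\nu^{\otimes n}|$ by $C\alpha^n\|\Psi\|_{C^n}$. The event $\Omega\setminus\Omega'$ contributes at most $2^ne^{-N}\sup|\Psi|$. This proves (4.2).
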